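\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\setlist{noitemsep}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LFP}{\mathbf{Pr}}
\newcommand{\BrTens}{\mathbf{BrTens}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mop}{\otimes\mathrm{op}}
\newcommand{\bop}{\sigma\mathrm{op}}
\newcommand{\bt}{\boxtimes}
\newcommand{\un}{\mathbf{1}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\eps}{\varepsilon}
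\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}

\begin{document}
\title{An elementary proof of invertibility\\ for non-degenerate braided tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brochier, Jordan, Safronov and Snyder showed that, among finite braided tensor categories, the invertible objects of the Morita $4$-category $\BrTens$ are exactly the non-degenerate ones. We give an elementary proof, valid over an algebraically closed field of any characteristic. It rests on two observations: a morphism between the two copies of a braided tensor category in its Drinfeld center has transparent image, and a categorical Morita pairing is an equivalence as soon as one of its values surjects onto the unit. We use no dualizability theory, Hopf algebras or Frobenius--Perron dimensions, and we reprove along the way Shimizu's theorem that non-degeneracy implies factorizability.
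\end{abstract}
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Braided tensor categories are the objects of a symmetric monoidal $4$-category $\BrTens$, an instance of the higher Morita categories of \cite{Hau,JFS} whose morphisms were made explicit in \cite{BJS}. Its invertible objects give rise, through the cobordism hypothesis, to invertible $4$-dimensional topological field theories. In the paper \cite{BJSS}, Brochier, Jordan, Safronov and Snyder determined which finite braided tensor categories are invertible. Here we derive their theorem from the definition of $\BrTens$ and the first properties of finite tensor categories.

\subsection{Main results}

An object $x$ of a braided tensor category $\cA$ is \defterm{transparent} if $\sigma_{y,x}\circ\sigma_{x,y}=\id$ for all $y$. The transparent objects form the M\"uger center $\rZ_2(\cA)$, and $\cA$ is \defterm{non-degenerate} if the functor $\Vect\to\rZ_2(\cA)$, $V\mapsto V\otimes_k\un$, is an equivalence. The ground field $k$ is algebraically closed. It has characteristic zero in \cite{BJSS}, but we will not need this.

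\begin{theorem}[{\cite[Theorem 1.1]{BJSS}}]\label{thm:main}
For a finite braided tensor category $\cA$, the following are equivalent:
\begin{enumerate}
\item $\cA$ is invertible in $\BrTens$.
\item $\cA$ is non-degenerate.
\end{enumerate}
\end{theorem}

The implication $(1)\Rightarrow(2)$ is formal (Proposition \ref{prop:converse}). For the other one we exhibit two equivalences
\[\cA\bt\cA^{\bop}\simeq\rZ_1(\cA)\simeq\Vect\]
in $\BrTens$, where $\cA^{\bop}$ carries the reversed braiding and $\rZ_1$ is the Drinfeld center. Both are known, and our contribution lies in their proofs.

\begin{theorem}[\cite{Shi}]\label{thm:factor}
If $\cA$ is a non-degenerate finite braided tensor category, then the canonical braided tensor functor $G\colon\cA\bt\cA^{\bop}\to\rZ_1(\cA)$ is an equivalence.
\end{theorem}

By rigidity, fullness of $G$ need only be tested on morphisms from the first copy of $\cA$ to the second. Such a morphism has transparent image, so it factors through a sum of copies of $\un$. Essential surjectivity then comes down to the fact that an object and its dual have the same length.

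\begin{theorem}[\cite{Dec}]\label{thm:center}
If $\cC$ is a finite tensor category with simple unit, then $\rZ_1(\cC)$ is equivalent to $\Vect$ in $\BrTens$.
\end{theorem}

The equivalence is $\cC$ itself, with inverse the monoidal opposite $\cC^{\mop}$. Every relative tensor product which has to be computed is an instance of a single statement, Lemma \ref{lem:cover}, which we prove by writing down the inverse functor.

\subsection{Comparison with earlier proofs}

The proof in \cite{BJSS} starts from a general criterion: an $E_2$-algebra is invertible when it is $3$-dualizable, non-degenerate, factorizable and cofactorizable. It takes $3$-dualizability from the main theorem of \cite{BJS}, and factorizability from \cite{Shi}, where it is deduced from a formula for Frobenius--Perron dimensions obtained using Hopf monads. Cofactorizability is reduced to invertibility of the Drinfeld map by describing both the factorization homology of the annulus and $\End(\cA)$ monadically, and from there to the non-degeneracy of a Hopf pairing, a second theorem of \cite{Shi}. D\'ecoppet \cite{Dec} extends this method to categories enriched over a symmetric tensor category, and also proves Theorem \ref{thm:center}, which was a question in \cite[Section 4]{BJSS}. The criterion has since been established for all $E_n$-algebras \cite{BV,SSS}. We use none of these results, and we do not reprove the general criterion.

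Let us also record where the ingredients of our argument come from. The plan of proving that $G$ is fully faithful and then counting is the one used for fusion categories in \cite{Mug,DGNO}. A similar use of images of morphisms appears in \cite[Section 3]{BG}, and the second step of our proof of Theorem \ref{thm:factor} is a standard fact about fully faithful tensor functors \cite[Section 6.3]{EGNO}.

The bimodules in our proof of Theorem \ref{thm:center} are the unit and counit of the adjunction of \cite{GS} which is used in \cite{BJSS}, although we never need to know that they form an adjunction. The two underlying Morita equivalences are due to Etingof--Ostrik \cite{EO} and Kong--Zheng \cite[Section 3.1]{KZ}, and rest there on the double centralizer theorem for exact module categories; see \cite{DS} for Morita theory beyond the exact case. We replace this theory by Lemma \ref{lem:cover}. It is a categorical version of the fact that a surjective pairing in a Morita context is bijective \cite[Chapter II]{Bass}, and its hypothesis is a non-split variant of the condensations of \cite{GJF}. The way we apply it to $\End(\cC)$ imitates the theory of Azumaya algebras \cite{AG}.

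The only results we quote are the description of $\BrTens$ in Section \ref{sec:brtens} and the textbook facts listed in Section \ref{sec:setup}.

\section{Invertibility of bimodules and of Drinfeld centers}

This section contains the formal part of the argument. No finiteness or rigidity is assumed until Section \ref{sec:finite}.

\subsection{The Morita category of braided tensor categories}\label{sec:brtens}

Let $\LFP$ be the $2$-category of locally presentable $k$-linear categories and cocontinuous linear functors, with the Deligne--Kelly product $\bt$. A \defterm{(braided) tensor category} is a (braided) monoidal category in $\LFP$. Module categories, tensor functors and module functors are also taken in $\LFP$. We suppress associators, write $xy$ for $x\otimes y$, and often omit identity morphisms from tensor products. Cocontinuous functors out of a relative product $\cM\bt_\cD\cN$, and their natural transformations, are the same as balanced ones out of $\cM\bt\cN$. We denote the universal balancing by $\beta_{m,d,n}\colon (m\ra d)\bt n\to m\bt(d\la n)$.

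An object of the \defterm{Drinfeld center} $\rZ_1(\cC)$ is an object $z\in\cC$ with natural isomorphisms $\gamma^z_x\colon zx\to xz$ such that $\gamma^z_{xy}=\gamma^z_y\circ\gamma^z_x$. We have $\gamma^{zw}_x=\gamma^z_x\circ\gamma^w_x$, and the braiding is $\gamma^z_w$. The assignment $z\mapsto z\otimes-$ identifies $\rZ_1(\cC)$ with the tensor category of $\cC$-bimodule endofunctors of $\cC$, the inverse being evaluation at $\un$.

If $\cA$ is braided, each $x\in\cA$ has two lifts $x_+=(x,\sigma_{x,-})$ and $x_-=(x,\sigma_{-,x}^{-1})$ to the center. They define the braided tensor functor
\[G\colon\cA\bt\cA^{\bop}\to\rZ_1(\cA),\qquad x\bt y\mapsto x_+y_-,\]
whose tensor structure is $\sigma_{x',y}\colon xx'yy'\to xyx'y'$.

The $4$-category $\BrTens$ has braided tensor categories as objects, with product $\bt$ and unit $\Vect$. Its morphisms are as follows \cite[Section 3]{BJS}.
\begin{itemize}[itemsep=4pt]
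\item A $1$-morphism $\cA\to\cB$ is a tensor category $\cC$ with a \defterm{central structure}, that is, a braided tensor functor from $\cE=\cA\bt\cB^{\bop}$ to $\rZ_1(\cC)$. The identity of $\cA$ is $(\cA,G)$. The composite of $\cC\colon\cA\to\cB$ and $\cD\colon\cB\to\cB'$ is $\cC\bt_\cB\cD$, with product $(c\bt d)(c'\bt d')=cc'\bt dd'$. This product is balanced in its first (resp.\ second) argument by using the half-braiding to carry an object of $\cB$ past $c'$ (resp.\ $d$).

\item A $2$-morphism between $\cC,\cD\colon\cA\to\cB$ is a $(\cC,\cD)$-bimodule $\cM$ with a \defterm{centering}, that is, natural isomorphisms $\phi_{e,m}\colon e\la m\to m\ra e$ for $e\in\cE$ such that
\begin{align}
\phi_{e,c\la m}&=(c\la\phi_{e,m})\circ(\gamma^e_c\la m),\tag{C1}\\
\phi_{e,m\ra d}&=(m\ra\gamma^e_d)\circ(\phi_{e,m}\ra d),\tag{C2}\\
\phi_{ee',m}&=(\phi_{e,m}\ra e')\circ(e\la\phi_{e',m}).\tag{C3}
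\end{align}
The constraints of $\cM$ and of the central structures are understood in these formulas. The identity of $\cC$ is the regular bimodule with $\phi=\gamma$. The composite of $(\cM,\phi)$ and $(\cN,\psi)$ is $\cM\bt_\cD\cN$, with the centering
\begin{equation}\label{eq:composite}
(\id\bt\psi)\circ\beta\circ(\phi\bt\id).
\end{equation}

\item A $3$-morphism is a bimodule functor commuting with the centerings, and a $4$-morphism is a bimodule natural transformation.
\end{itemize}
A braided tensor equivalence induces an equivalence in $\BrTens$. An object $\cA$ is \defterm{invertible} if $\cA\bt\cB$ is equivalent to $\Vect$ in $\BrTens$ for some $\cB$.

This description already gives one half of Theorem \ref{thm:main}, by a standard argument.

\begin{proposition}\label{prop:converse}
An invertible braided tensor category $\cA$ is non-degenerate.
\end{proposition}
\begin{proof}
Consider the category of endomorphisms of the identity $2$-morphism of $\id_\cA$. It is the full subcategory of $\rZ_1(\cA)$ on those $z$ for which $z\otimes-$ commutes with the centering, that is, for which $\gamma^e_z\circ\gamma^z_e=\id$ whenever $e$ is in the image of $G$. It suffices to take $e=x_-$ and $e=x_+$, and the condition becomes $\sigma_{z,x}=\gamma^z_x=\sigma_{x,z}^{-1}$ for all $x$. So this category is $\rZ_2(\cA)$.

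If $\cA$ is invertible, then $\cA\bt-$ is an autoequivalence of $\BrTens$ taking $\Vect$ to $\cA$. The induced functor $\Vect=\rZ_2(\Vect)\to\rZ_2(\cA)$, which is $V\mapsto V\otimes_k\un$, is therefore an equivalence.
\end{proof}

\subsection{Invertibility for bimodules}

We first observe that centerings have no bearing on invertibility (compare \cite[Proposition 5.17]{BJS} for adjoints).

\begin{lemma}\label{lem:centered}
A $2$-morphism $(\cM,\phi)$ of $\BrTens$ is invertible if its underlying $(\cC,\cD)$-bimodule is invertible.
\end{lemma}
\begin{proof}
The left and right actions define two tensor functors from $\cE$ to the bimodule endofunctors of any bimodule, the second with tensor structure $\gamma^e_{e'}$. Axioms (C1)--(C3) say that a centering is a monoidal isomorphism between them.

Let $\cN$ be an inverse bimodule. Then $\cM\bt_\cD-$ is a monoidal equivalence from the bimodule endofunctors of $\cN$ to those of $\cM\bt_\cD\cN$. Hence \eqref{eq:composite} is a bijection from centerings $\psi$ of $\cN$ to centerings of $\cM\bt_\cD\cN\simeq\cC$. The centering $\psi$ corresponding to $\gamma$ makes $\cN$ an inverse of $(\cM,\phi)$ on one side. The same argument with $-\bt_\cC\cM$ gives an inverse on the other side.
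\end{proof}

\begin{notation}
Fix a tensor category $\cR$. For right $\cR$-modules $\cX$ and $\cY$, we write $[\cX,\cY]\in\LFP$ for the category of module functors. Its colimits are computed pointwise, so composition, which we write as juxtaposition, is cocontinuous in each variable.
\end{notation}

\begin{definition}
We say that $\cY$ \defterm{covers} $\cX$ if $\cX$ is abelian and there exist $l\in[\cY,\cX]$, $r\in[\cX,\cY]$ and a morphism $\eps\colon lr\to\id_\cX$ in $[\cX,\cX]$ all of whose components are epimorphisms.
\end{definition}

\begin{lemma}\label{lem:cover}
If $\cY$ covers $\cX$, then for every $\cR$-module $\cW$ the composition functor
\[\mu\colon[\cY,\cW]\bt_{[\cY,\cY]}[\cX,\cY]\longrightarrow[\cX,\cW]\]
is an equivalence. In particular, if $\cX$ and $\cY$ cover each other, then $[\cX,\cY]$ is an invertible $([\cY,\cY],[\cX,\cX])$-bimodule.
\end{lemma}
\begin{proof}
We claim that the two maps $\eps lr$ and $lr\eps$ form a coequalizer diagram
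\begin{equation}\label{eq:coeq}
lrlr\rightrightarrows lr\xrightarrow{\ \eps\ }\id_\cX.
\end{equation}
Let $x\in\cX$, let $i\colon K\to lr(x)$ be the kernel of the epimorphism $\eps_x$, and put $\delta=\eps_{lr(x)}-lr(\eps_x)$. Naturality of $\eps$ gives $\eps_x\circ\delta=0$ and $\delta\circ lr(i)=i\circ\eps_K$. Since $\eps_K$ is an epimorphism, the image of $\delta$ is $K$, which proves the claim.

For $h\in[\cX,\cW]$, let $s(h)$ be the coequalizer of the two maps
\[hlrl\bt r\xrightarrow{h\eps l\bt r}hl\bt r,\qquad\quad
hlrl\bt r\xrightarrow{\ \beta\ }hl\bt rlr\xrightarrow{hl\bt r\eps}hl\bt r.\]
This defines a cocontinuous functor $s$ in the direction opposite to $\mu$. Applying $\mu$ to the two maps gives $hlrlr\rightrightarrows hlr$, so $\mu s\cong\id$ by \eqref{eq:coeq}.

Now let $h=pq$ with $p\in[\cY,\cW]$ and $q\in[\cX,\cY]$. The functors $qlrl$ and $ql$ lie in $[\cY,\cY]$, and moving them across $\bt$ identifies the two maps with $p\bt qlrlr\rightrightarrows p\bt qlr$. By \eqref{eq:coeq} again, $(p\bt q\eps)\circ\beta_{p,ql,r}$ induces an isomorphism $s\mu(p\bt q)\to p\bt q$, natural in $p$ and $q$. It is balanced, since for $t\in[\cY,\cY]$ the naturality and associativity of $\beta$ give
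\[\beta_{p,t,q}\circ(pt\bt q\eps)\circ\beta_{pt,ql,r}=(p\bt tq\eps)\circ\beta_{p,tql,r}.\]
Hence $s\mu\cong\id$.

For the last assertion, note that $\mu$ is a bimodule functor. Taking $\cW=\cX$, and then exchanging $\cX$ and $\cY$, shows that $[\cY,\cX]$ is inverse to $[\cX,\cY]$.
\end{proof}

\subsection{Invertibility for Drinfeld centers}

Let $\cC$ be a tensor category, and put $\cZ=\rZ_1(\cC)$ and $\cC^e=\cC^{\mop}\bt\cC$. We regard $\cC$-bimodules as right $\cC^e$-modules, so that $m\ra(x\bt y)=xmy$ for $m\in\cC$. With $\cR=\cC^e$ we then have
\[[\cC,\cC]=\cZ,\qquad[\cC^e,\cC^e]=\cC^e,\qquad[\cC^e,\cW]=\cW.\]

\begin{theorem}\label{thm:general}
Suppose that:
\begin{enumerate}
\item The $\cC^e$-modules $\cC$ and $\cC^e$ cover each other.
\item The $\Vect$-modules $\cC$ and $\Vect$ cover each other.
\end{enumerate}
Then $\cZ$ is equivalent to $\Vect$ in $\BrTens$.
\end{theorem}
\begin{proof}
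Let $f\colon\cZ\to\Vect$ be $\cC$ with its tautological central structure. Let $g\colon\Vect\to\cZ$ be $\cC^{\mop}$, with the central structure given by the usual braided equivalence
\[\cZ^{\bop}\to\rZ_1(\cC^{\mop}),\qquad w\mapsto\overline w=(w,(\gamma^w)^{-1}),\]
whose tensor structure $\overline{ww'}\to\overline w\otimes^{\mathrm{op}}\overline{w'}$ is $\gamma^w_{w'}\colon ww'\to w'w$. We show that $f$ and $g$ are mutually inverse.

\medskip\noindent\emph{The composite $g\circ f$.}
This is $\cC^e$ with the central structure $z\bt w\mapsto\overline w\bt z$, whereas $\id_\cZ$ is $\cZ$ with the central structure $z\bt w\mapsto z_+w_-$. By (1) and Lemma \ref{lem:cover}, $\cC=[\cC^e,\cC]$ is an invertible $(\cZ,\cC^e)$-bimodule. Its left action is $v\la m=vm$, and the two actions commute by means of $\gamma^v_x\colon vxmy\to xvmy$. By Lemma \ref{lem:centered}, it remains to give it a centering. We take
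\[\phi_{z\bt w,m}=\gamma^z_{wm}\colon zwm\longrightarrow wmz.\]
For $e=z\bt w$, $e'=z'\bt w'$, $c=v$ and $d=x\bt y$, insert the constraints into the right-hand sides of (C1)--(C3) and merge consecutive half-braidings of the same object. The results are
\begin{gather*}
zwvm\xrightarrow{(\gamma^v_w)^{-1}}zvwm\xrightarrow{\gamma^z}vwmz\xrightarrow{\gamma^v_w}wvmz,\\
zwxmy\xrightarrow{\gamma^w_x}zxwmy\xrightarrow{\gamma^z}xwmyz\xrightarrow{(\gamma^w_x)^{-1}}wxmyz,\\
zz'ww'm\xrightarrow{\gamma^{z'}}zww'mz'\xrightarrow{\gamma^w_{w'}}zw'wmz'\xrightarrow{\gamma^z}w'wmzz'\xrightarrow{(\gamma^w_{w'})^{-1}}ww'mzz'.
\end{gather*}
In each line the two arrows adjacent to $\gamma^z$ cancel, by naturality of $\gamma^z$. This leaves $\gamma^z_{wvm}$, $\gamma^z_{wxmy}$ and $\gamma^{zz'}_{ww'm}$, which are the left-hand sides. Hence $g\circ f\simeq\id_\cZ$.

\medskip\noindent\emph{The composite $f\circ g$.}
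This is the tensor category $\cC^{\mop}\bt_\cZ\cC$, and we must show that it is Morita equivalent to $\Vect$. By (2) and Lemma \ref{lem:cover}, this holds for the category $\End(\cC)$ of cocontinuous endofunctors. So it suffices to construct a tensor equivalence between $\cC^{\mop}\bt_\cZ\cC$ and $\End(\cC)$.

Define $\Phi\colon\cC^{\mop}\bt\cC\to\End(\cC)$ by $\Phi(b\bt a)(m)=amb$. The right action of $z\in\cZ$ on $\cC^{\mop}$ is $b\mapsto zb$, and we balance $\Phi$ by
\begin{equation}\label{eq:balance}
\gamma^z_{am}\colon\ \Phi(b\bt za)(m)=zamb\longrightarrow amzb=\Phi(zb\bt a)(m).
\end{equation}
Applying \eqref{eq:balance} for $z$ and then for $z'$ gives $\gamma^{z'}_{am}\circ\gamma^z_{z'am}=\gamma^z_{z'}\circ\gamma^{zz'}_{am}$. As $\gamma^z_{z'}$ is the tensor structure of $z\mapsto\overline z$, this is the balancing axiom. The equality $\Phi(b\bt a)\Phi(b'\bt a')=\Phi(b'b\bt aa')$ respects the balancings in its first and second arguments because, respectively,
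\[\gamma^z_{aa'mb'}=\gamma^z_{b'}\circ\gamma^z_{aa'm}\qquad\text{and}\qquad\gamma^z_{aa'm}=\gamma^z_{a'm}\circ\gamma^z_a.\]
So $\Phi$ descends to a tensor functor $\cC^{\mop}\bt_\cZ\cC\to\End(\cC)$.

To see that it is an equivalence, make $\cW=\End(\cC)$ a $\cC$-bimodule by $(x\cdot\Psi\cdot y)(m)=x\Psi(ym)$. A bimodule functor $\cC\to\cW$ amounts to its value $\Psi$ at $\un$ together with coherent isomorphisms $\Psi(xm)\cong x\Psi(m)$. In other words it is a left module endofunctor of $\cC$, and these are the right multiplications. Thus $b\mapsto\Phi(b\bt-)$ is an equivalence $\cC^{\mop}\to[\cC,\cW]$. For fixed $b$ and $z$, \eqref{eq:balance} is an isomorphism of bimodule functors of $a$, so it makes this an equivalence of right $\cZ$-modules. By construction, $\Phi$ is then the composite
\[\cC^{\mop}\bt_\cZ\cC\simeq[\cC,\cW]\bt_{[\cC,\cC]}[\cC^e,\cC]\xrightarrow{\ \mu\ }[\cC^e,\cW]=\End(\cC),\]
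which is an equivalence by (1) and Lemma \ref{lem:cover}.
\end{proof}

\section{Invertibility in the finite case}\label{sec:finite}

We now check the hypotheses of Theorem \ref{thm:general} for finite tensor categories, prove Theorem \ref{thm:factor}, and deduce Theorem \ref{thm:main}.

\subsection{Finite tensor categories}\label{sec:setup}

\begin{definition}
A tensor category $\cC$ is \defterm{finite} if it is equivalent, as a category, to the modules over a finite-dimensional algebra, and its compact objects (the finite-dimensional modules) form a rigid monoidal subcategory $\cC^c$.
\end{definition}

Thus $\cC$ is the ind-completion of $\cC^c$. We write $x^\vee$ and ${}^\vee x$ for the left and right duals of a compact object, and $P\in\cC^c$ for a projective generator. We will use the following standard facts.
\begin{enumerate}[label=(F\arabic*),itemsep=3pt]
\item The tensor product is exact in each variable, and $P\otimes P$ is projective. The unit is simple if $\End(\un)=k$. The projective objects of $\cC^c$ are injective \cite[4.2.1, 4.2.12, 4.3.8, 6.1.3]{EGNO}.
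\item The tensor category $\cC\bt\cC$ is finite, with projective generator $P\bt P$. Its simple objects are the $x\bt y$ with $x$ and $y$ simple. A biexact functor on $\cC^c\times\cC^c$ induces an exact functor on $(\cC\bt\cC)^c$ \cite[Sections 1.11, 4.6]{EGNO}.
\item An exact functor between finite abelian categories has both adjoints \cite[Section 1.8]{EGNO}. If it is a module functor over a rigid monoidal category, then both adjunctions are adjunctions of module functors \cite[Section 2]{DSPS}.
\item The Drinfeld center of a rigid monoidal category is rigid \cite[Section 7.13]{EGNO}.
\end{enumerate}

\begin{lemma}\label{lem:T}
Let $\cC$ be a finite tensor category with simple unit. The module functor $T\colon\cC^e\to\cC$, $x\bt y\mapsto xy$, is exact and faithful. It has a left adjoint $T^L$ and a right adjoint $T^R$ as a $\cC^e$-module functor in $\LFP$, and both preserve compact objects.
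\end{lemma}
\begin{proof}
On compact objects, $T$ is exact by (F1) and (F2), so it has module adjoints by (F3). The right adjoint is exact because $T(P\bt P)$ is projective. Both adjoints are therefore right exact, and their ind-extensions are cocontinuous.

If $x$ and $y$ are simple, then $x^\vee x\to\un$ is an epimorphism, so $y$ is a quotient of $x^\vee xy$ and $xy\neq0$. Thus the exact functor $T$ kills no simple object, and is faithful.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:center}]
We apply Theorem \ref{thm:general}. The counit $T^LT\to\id$ is a pointwise epimorphism because $T$ is faithful. The counit $TT^R\to\id$ is a split epimorphism at every object $x=T(x\bt\un)$, by the triangle identity. This gives (1).

For (2), take $l=P\otimes_k-\colon\Vect\to\cC$ and $r=\Hom(P,-)$. The evaluation $lr\to\id_\cC$ is a pointwise epimorphism because $P$ is a generator. Any non-zero functional on $\End(P)$ gives a surjection from $rl=\End(P)\otimes_k-$ to $\id_\Vect$.
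\end{proof}

\subsection{Non-degeneracy and factorizability}

Let $\cA$ be a finite braided tensor category with simple unit. Put $\cB=\cA\bt\cA^{\bop}$ and $\cZ=\rZ_1(\cA)$. By (F1), $\cZ$ is abelian, and the forgetful functor $U\colon\cZ\to\cA$ is exact, faithful and cocontinuous. The underlying categories of $\cB$ and $\cA^e$ coincide, and $UG=T$. Hence $G$ is exact and faithful, and $T\colon\cB\to\cA$ is a tensor functor.

\begin{lemma}\label{lem:U}
The functor $U$ has a left adjoint $U^L$, and the object $F=U^L(\un)$ satisfies
\[U(F)\cong TT^R(\un),\qquad U^LU(z)\cong z\otimes F\quad\text{for }z\in\cZ.\]
Moreover, $\cZ$ is a finite tensor category, and $z$ is compact if, and only if, $U(z)$ is compact.
\end{lemma}
\begin{proof}
As a functor $[\cA,\cA]\to[\cA^e,\cA]$, $U$ is precomposition with $T$. Its left adjoint is therefore precomposition with $T^R$. So $F=TT^R$ and $U^LU(z)=zTT^R$, which gives the two formulas.

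The functor $\Hom(U^LP,-)=\Hom(P,U-)$ is faithful and cocontinuous, so $U^LP$ is a compact projective generator of $\cZ$. Its endomorphism algebra is finite-dimensional because $UU^LP=P\ra T^R(\un)$ is compact. Thus $\cZ$ is the category of modules over this algebra, and $z$ is compact exactly when $\Hom(P,Uz)$ is finite-dimensional. Rigidity follows from (F4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Non-degeneracy gives $\End(\un)=k$, so the unit is simple and the preceding discussion applies. It suffices to show that $G\colon\cB^c\to\cZ^c$ is full and essentially surjective.

\medskip\noindent\emph{Step 1: $G$ is full.}
Let $x,y\in\cA^c$, and let $\alpha\colon x_+\to y_-$ be a morphism in $\cZ$. Factor it in $\cA$ through its image, as $x\xrightarrow{\pi}w\xrightarrow{\iota}y$. By naturality of $\sigma$, the compatibility of $\alpha$ with the half-braidings reads
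\[(v\otimes\iota)\circ\sigma_{w,v}\circ(\pi\otimes v)=(v\otimes\iota)\circ\sigma_{v,w}^{-1}\circ(\pi\otimes v)\qquad\text{for all }v\in\cA.\]
Cancelling the monomorphism and the epimorphism shows that $w$ is transparent, so $w\cong\un^{\oplus n}$. Hence $\alpha=\sum_j\iota_j\circ\pi_j$ for some $\pi_j\colon x\to\un$ and $\iota_j\colon\un\to y$. That is, $\alpha$ is the image under $G$ of $\sum_j\pi_j\bt\iota_j\colon x\bt\un\to\un\bt y$.

Being a tensor functor, $G$ respects the duality isomorphisms
\[\Hom(x\bt y,\,x'\bt y')\cong\Hom\big((x')^\vee x\bt\un,\ \un\bt y'y^\vee\big),\]
so it is bijective on morphisms between any two pure tensors in $\cB^c$. Every object of $\cB^c$ is the cokernel of a map between pure tensors $P^{\oplus n}\bt P$, and hence, by duality, also the kernel of a map between pure tensors. Since $G$ is exact and $\Hom$ is left exact in each variable, $G$ is bijective on all morphisms. We may therefore regard $\cB^c$ as a full subcategory of $\cZ^c$, closed under isomorphisms. It is closed under cokernels, and so under direct summands.

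\medskip\noindent\emph{Step 2: $\cB^c$ is closed under subquotients.}
Let $\cI\subset\cZ^c$ be the full subcategory of subquotients of objects of $\cB^c$. It is closed under direct sums, subquotients, tensor products and duals. A projective generator of $\cZ^c$ has a largest quotient lying in $\cI$, and this is a projective generator of $\cI$. So (F1) applies to $\cI$, and its projective objects are injective.

Let $Q$ be projective in $\cI$, and write it as a subquotient of some $b\in\cB^c$. It embeds in $b$ by projectivity, and splits off by injectivity. Hence $Q\in\cB^c$. Every object of $\cI$ is the cokernel of a map between projectives, so $\cI=\cB^c$.

\medskip\noindent\emph{Step 3: $\cB^c=\cZ^c$.}
Put $E=T^R(\un)^\vee\in\cB^c$. The tensor functor $T$ commutes with duals, so we have isomorphisms
\[\Hom_\cB(E,b)\cong\Hom_\cB({}^\vee b,T^R\un)\cong\Hom_\cA({}^\vee(Tb),\un)\cong\Hom_\cA(\un,Tb)\cong\Hom_\cZ(F,b),\]
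natural in $b\in\cB^c$. By the Yoneda lemma, their composite is precomposition with a morphism $u\colon F\to E$. The projection from $E$ to the cokernel of $u$ lies in $\cB^c$, by Steps 1 and 2. Its composite with $u$ vanishes, so it is zero, and $u$ is an epimorphism. But
\[U(E)=T\big(T^R(\un)^\vee\big)\cong U(F)^\vee\]
has the same finite length as $U(F)$. Hence $u$ is an isomorphism, and $F\in\cB^c$.

Finally, let $z\in\cZ^c$ and $x=U(z)$. Since $U$ is faithful, $z$ is a quotient of
\[U^LU(z)=U^LU(x_+)\cong x_+\otimes F,\]
which lies in $\cB^c$. By Step 2, so does $z$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\cA$ is invertible, it is non-degenerate by Proposition \ref{prop:converse}. If $\cA$ is non-degenerate, then its unit is simple, and Theorems \ref{thm:factor} and \ref{thm:center} give equivalences $\cA\bt\cA^{\bop}\simeq\rZ_1(\cA)\simeq\Vect$ in $\BrTens$. So $\cA$ is invertible, with inverse $\cA^{\bop}$.
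\end{proof}

\begin{remark}
When $G$ is an equivalence, $\cA^{\mop}\bt_\cZ\cA$ is the Harish-Chandra category of \cite{BJSS}, and the statement that $\Phi$ is an equivalence is what is called cofactorizability there. The proof of Theorem \ref{thm:general} explains why this condition needs no separate analysis: once the tensor product is taken over the whole center, it holds for every finite tensor category with simple unit, braided or not.
\end{remark}

\begin{thebibliography}{DGNO10}

\bibitem[AG60]{AG} M.~Auslander and O.~Goldman, \emph{The Brauer group of a commutative ring}, Trans. Amer. Math. Soc. \textbf{97} (1960).

\bibitem[BG22]{BG} T.~Basak and S.~Gelaki, \emph{Exact factorizations and extensions of finite tensor categories}, arXiv:2202.07701.

\bibitem[Bas68]{Bass} H.~Bass, \emph{Algebraic $K$-theory}, W.~A.~Benjamin, 1968.

\bibitem[BJS21]{BJS} A.~Brochier, D.~Jordan and N.~Snyder, \emph{On dualizability of braided tensor categories}, Compos. Math. \textbf{157} (2021), arXiv:1804.07538.

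\bibitem[BJSS21]{BJSS} A.~Brochier, D.~Jordan, P.~Safronov and N.~Snyder, \emph{Invertible braided tensor categories}, Algebr. Geom. Topol. \textbf{21} (2021), arXiv:2003.13812.

\bibitem[BV26]{BV} P.~Bustillo Vazquez, \emph{Fully-dualizable and invertible $\mathcal{E}_n$-algebras}, arXiv:2603.05688.

\bibitem[D\'ec25]{Dec} T.~D.~D\'ecoppet, \emph{Relative invertibility and full dualizability of finite braided tensor categories}, arXiv:2506.16241.

\bibitem[DS26]{DS} T.~D.~D\'ecoppet and M.~Stroi\'nski, \emph{Finite pre-tensor categories that are Morita equivalent to finite tensor categories}, arXiv:2604.10753.

\bibitem[DSPS19]{DSPS} C.~L.~Douglas, C.~Schommer-Pries and N.~Snyder, \emph{The balanced tensor product of module categories}, Kyoto J. Math. \textbf{59} (2019).

\bibitem[DGNO10]{DGNO} V.~Drinfeld, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{On braided fusion categories I}, Selecta Math. \textbf{16} (2010).

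\bibitem[EGNO15]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., 2015.

\bibitem[EO04]{EO} P.~Etingof and V.~Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. \textbf{4} (2004).

\bibitem[GJF19]{GJF} D.~Gaiotto and T.~Johnson-Freyd, \emph{Condensations in higher categories}, arXiv:1905.09566.

\bibitem[GS18]{GS} O.~Gwilliam and C.~Scheimbauer, \emph{Duals and adjoints in higher Morita categories}, arXiv:1804.10924.

\bibitem[Hau17]{Hau} R.~Haugseng, \emph{The higher Morita category of $E_n$-algebras}, Geom. Topol. \textbf{21} (2017).

\bibitem[JFS17]{JFS} T.~Johnson-Freyd and C.~Scheimbauer, \emph{(Op)lax natural transformations, twisted quantum field theories, and ``even higher'' Morita categories}, Adv. Math. \textbf{307} (2017).

\bibitem[KZ18]{KZ} L.~Kong and H.~Zheng, \emph{The center functor is fully faithful}, Adv. Math. \textbf{339} (2018), arXiv:1507.00503.

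\bibitem[M\"ug03]{Mug} M.~M\"uger, \emph{From subfactors to categories and topology II. The quantum double of tensor categories and subfactors}, J. Pure Appl. Algebra \textbf{180} (2003).

\bibitem[SSS26]{SSS} C.~Scheimbauer, P.~Steffens and W.~Stewart, \emph{On dualizability and invertibility in the higher Morita category}, arXiv:2607.16953.

\bibitem[Shi19]{Shi} K.~Shimizu, \emph{Non-degeneracy conditions for braided finite tensor categories}, Adv. Math. \textbf{355} (2019), arXiv:1602.06534.

\end{thebibliography}
\end{document}
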